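# THE CONVEX FLOATING BODY ON RIEMANNIAN AND FINSLER MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract**

A convex floating body is defined on an arbitrary Riemannian or Finsler manifold. The asymptotic formula for its volume, so far known only where geodesics are locally straight lines, is proved for all convex bodies. The upper bound is shown to persist when the body varies with the parameter. On the sphere, the limit is shown to be maximal exactly for caps, as conjectured by Besau and Werner. This yields the asymptotically sharp bound for the volume removed from a spherical convex body of given volume. On the two-dimensional sphere the corresponding non-asymptotic bound is false.

## 1. Introduction

The convex floating body $K_{[\delta]}$ of a convex body $K\subseteq\mathbb R^n$ is what remains after all caps of volume at most $\delta$ have been removed. It goes back to I. Bárány and D. G. Larman [4] and to C. Schütt and E. Werner [16]. The latter proved that the removed volume, divided by $\delta^{2/(n+1)}$, tends to a constant multiple of the affine surface area of $K$.

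F. Besau and E. Werner [7, Theorem 2.1] established this formula for proper convex bodies on the sphere, where the limit is their *floating area*. They then treated all real space forms [8]. With M. Ludwig [6] they obtained a version for continuous weights in $\mathbb R^n$, which also covers Hilbert geometries. All of these proofs use charts in which geodesics are straight lines.

For illumination bodies, R. Assouline, F. Besau and E. Werner [1] treated projective geometries. R. Assouline, C. Schütt and E. Werner [2] reached Riemannian manifolds with a lower Ricci bound. They point out that it is unclear how a floating body should be defined in nonconstant curvature, since there are no hyperplanes.

The size of the limit has also been studied. Besau and Werner conjectured [7, Conjecture 7.5] that caps maximize the floating area among spherical convex bodies of given volume. B. Basit, S. Hoehner, Z. Lángi and J. Ledford [5] confirmed this for smooth symmetric bodies in $\mathbb S^2$. For $n\ge3$ it is proved in [9] for bodies that lie in, or contain, a suitably centered cap of a prescribed radius.

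In this paper we define $K_{[\delta]}$ as the intersection of all convex subsets of $K$ that miss at most volume $\delta$. Describing halfspace depth through complements of convex sets is an idea from statistics, see C. G. Small [17] and D. Baljozović and M. Merkle [3]. We prove the limit formula for this body on every Riemannian or Finsler manifold, with no assumption on the curvature of the space or on the smoothness of $K$. In the Finsler case the Gauss-Kronecker curvature is replaced by a quantity computed from the Löwner ellipsoid of the Dupin indicatrix.

The proof replaces the rolling balls and dominated convergence of [2, 7, 16] by the mean value inequality for subharmonic functions. It therefore also applies when $K$ varies with $\delta$, which to our knowledge is new even in $\mathbb R^n$. We also prove the conjecture of Besau and Werner in full. Together, these results give a sharp uniform version of their theorem.

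The results are stated in Section 2, and Section 3 collects background. Section 4 describes the boundary of a convex body and Section 5 gives the basic properties of the floating body. The main theorem is proved in Section 6. Section 7 treats the sphere.

## 2. Statement of the Main Theorem

Let $M$ be a connected smooth manifold of dimension $n\geq2$ with a *spray*. This means that geodesics are given in local coordinates by
$$\gamma''=F(\gamma,\gamma'),$$
where $F(x,v)$ is smooth for $v\neq0$ and $F(x,\lambda v)=\lambda^2F(x,v)$ for $\lambda\geq0$. Riemannian metrics, Finsler metrics (reversible or not) and affine connections are examples.

We fix a Riemannian metric $g$, with distance $d$ and Hausdorff distance $d^H$. In the Riemannian case $g$ is the given metric; otherwise it is auxiliary. We also fix a measure $\mu=\varphi\operatorname{vol}_g$, where $\varphi$ is continuous and positive.

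Nearby points $x,x'$ are joined by a unique short geodesic $[x,x']$, see Section 3. For small $\rho>0$, a compact set $K$ is *$\rho$-convex* if $[x,x']\subseteq K$ whenever $x,x'\in K$ and $d(x,x')<\rho$. A *convex body* is a non-empty compact set that is the closure of its interior and is $\rho$-convex for some $\rho$. This includes all compact full-dimensional geodesically convex sets. A closed set $L\subseteq K$ is *convex in $K$* if it contains every geodesic segment of $K$ whose endpoints lie in $L$.

**Definition** (Convex Floating Body). *For a convex body $K$ and $\delta>0$ let*
$$K_{[\delta]}=\bigcap\{L : L\text{ is convex in }K,\ \mu(K\setminus L)\le\delta\}.$$

This set is convex in $K$. It is the usual floating body for convex bodies in Euclidean or hyperbolic space and for proper convex bodies on the sphere, see Section 5.

At $\mathcal H^{n-1}$-almost every $x\in\operatorname{bd}K$ there is a second fundamental form $\mathrm{II}_x\geq0$ on the tangent hyperplane, see Section 4. It is positively homogeneous of degree two, but for a general spray it need not be quadratic. We put
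$$H(K,x)=\max\{\det Q : Q\text{ a quadratic form},\ 0\le Q\le \mathrm{II}_x\}.$$
In the Riemannian case $\mathrm{II}_x$ is quadratic and $H(K,x)$ is the generalized Gauss-Kronecker curvature.

**Definition** (Floating Measure). *For a Borel set $A\subseteq M$ let*
$$\Omega(K,A)=\int_{A\cap\operatorname{bd}K}H(K,x)^{\frac1{n+1}}\varphi(x)^{\frac{n-1}{n+1}}\,d\mathcal H^{n-1}(x).$$
*The floating area is $\Omega(K)=\Omega(K,M)$.*

Let $\kappa_k$ be the volume of the unit ball of $\mathbb R^k$, and let $c_n=\frac12\big(\frac{n+1}{\kappa_{n-1}}\big)^{2/(n+1)}$.

**Theorem 2.1.** *Let $K\subseteq M$ be a convex body and let $\psi\colon M\to[0,\infty)$ be continuous.*

*(i) We have*
$$\lim_{\delta\to0^+}\delta^{-\frac2{n+1}}\int_{K\setminus K_{[\delta]}}\psi\,d\mu=c_n\int\psi\,d\Omega(K,\cdot).$$

*(ii) Let $K_j$ be convex bodies that are $\rho$-convex for a common $\rho$. If $d^H(K_j,K)\to0$ and $\delta_j\to0^+$, then*
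$$\limsup_{j\to\infty}\delta_j^{-\frac2{n+1}}\int_{K_j\setminus (K_j)_{[\delta_j]}}\psi\,d\mu\le c_n\int\psi\,d\Omega(K,\cdot).$$

In particular, on every Riemannian manifold,
$$\lim_{\delta\to0^+}\frac{\operatorname{vol}(K)-\operatorname{vol}(K_{[\delta]})}{\delta^{\frac2{n+1}}}=c_n\int_{\operatorname{bd}K}H(K,x)^{\frac1{n+1}}\,d\mathcal H^{n-1}(x).$$
For $M=\mathbb S^n$ this is [7, Theorem 2.1]. For $M=\mathbb R^n$, part (i) gives [6, Theorem 1.1]. Parts (i) and (ii) together imply that $\Omega$ is upper semicontinuous on $\rho$-convex bodies, which for $\mathbb R^n$ is due to E. Lutwak [14].

In the remaining statements $\varphi=1$, spherical convexity and the spherical floating body are those of [7], and $\omega_k=\operatorname{vol}(\mathbb S^k)$.

**Theorem 2.2.** *Let $0<v<\omega_n/2$ and let $C\subseteq\mathbb S^n$ be a cap of volume $v$. There is $c=c(n,v)>0$ such that every spherical convex body $K$ of volume $v$ satisfies*
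$$\Omega(K)\le\big(1-c\,\Delta(K)^2\big)\,\Omega(C),$$
*where $\Delta(K)$ is the least volume of the symmetric difference of $K$ and a rotated copy of $C$. In particular $\Omega(K)\le\Omega(C)$, with equality only for caps.*

**Corollary 2.3.** *With $v$ and $C$ as above,*
$$\lim_{\delta\to0^+}\ \sup_{\operatorname{vol}(K)=v}\frac{\operatorname{vol}(K)-\operatorname{vol}(K_{[\delta]})}{\delta^{\frac2{n+1}}}=c_n\Omega(C),$$
*where $K$ ranges over spherical convex bodies. Any sequence $(K_j,\delta_j)$ with $\delta_j\to0$ that attains this limit satisfies $K_j\to C$ after rotations. The same holds in $\mathbb R^n$, with $C$ a ball and with volume preserving affine maps in place of rotations.*

The Euclidean statement identifies the asymptotically best constant in the upper bound of [4]. One may ask whether $C$ is extremal for each fixed small $\delta$. For $n=2$ it is not.

**Proposition 2.4.** *Let $C\subseteq\mathbb S^2$ be a cap of radius less than $\pi/2$. For all but countably many $\delta\in(0,\operatorname{vol}(C)/2)$ there is a smooth spherical convex body $K$ with $\operatorname{vol}(K)=\operatorname{vol}(C)$ and $\operatorname{vol}(K_{[\delta]})<\operatorname{vol}(C_{[\delta]})$.*

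For $n\geq3$ we leave this question open.

## 3. Geodesics, Semiconvex Functions and Ellipsoids

Throughout, $m=n-1$. All sets lie in a fixed compact neighborhood of the body $K$ under consideration, and $\rho$ is small in terms of this neighborhood. Quadratic forms on $\mathbb R^m$ are identified with symmetric matrices.

**3.1. Short Geodesics.** By homogeneity, $F$ is of class $C^1$ and $|F(x,v)|\le C|v|^2$ locally. So the geodesic flow is $C^1$, and it is smooth off the zero section. The differential of $\exp_x$ at $0$ is the identity.

By the inverse function theorem, $\exp_x$ is a $C^1$-diffeomorphism near $0$, locally uniformly in $x$ (cf. [19]). For nearby points we set $[x,x'](s)=\exp_x(s\exp_x^{-1}x')$, $0\le s\le1$. This depends continuously on $(x,x',s)$. In a chart, $\gamma=[x,x']$ satisfies
$$|\gamma'(s)-(x'-x)|+|\gamma(s)-(1-s)x-sx'|\le C|x'-x|^2.\tag{3.1}$$

**3.2. Semiconvex Functions.** A function $u$ on a ball of $\mathbb R^m$ is *semiconvex* if $u+\frac\Lambda2|\cdot|^2$ is convex for some $\Lambda$. By Alexandrov's theorem, $u$ is then twice differentiable almost everywhere, in the sense of having a second order Taylor expansion. We write $D^2u(w)$ for the Hessian. The distributional Hessian of $u$ is the sum of $D^2u\,dw$ and a positive semidefinite singular measure, see [10, Chapter 6].

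For a positive definite form $Q$ and $t>0$ put
$$\Delta_Qu=\operatorname{tr}(Q^{-1}D^2u),\qquad E_t=\{V:Q(V)\le2t\},\qquad A_tu(w)=\frac1{|E_t|}\int_{E_t}u(w+V)\,dV.$$
Here $|E_t|=\kappa_m(2t)^{m/2}(\det Q)^{-1/2}$, and the mean of $Q/2$ over $E_t$ is $mt/(n+1)$. For $\zeta\in C_c^\infty$, Taylor's formula gives
$$\frac{A_t\zeta-\zeta}{t}\longrightarrow\frac{\Delta_Q\zeta}{n+1}\quad\text{uniformly as }t\to0.\tag{3.2}$$

**Lemma 3.1.** *Let $u$ be semiconvex and let $a\in\mathbb R$. If $\Delta_Qu\ge a$ almost everywhere on an open set $U$, and $w+E_t\subseteq U$, then*
$$u(w)\le A_tu(w)-\frac{at}{n+1}.$$

*Proof.* The singular part of the Hessian is non-negative, so $\Delta_Qu\geq a$ holds in the sense of distributions. Hence $V\mapsto u(w+V)-\frac a{2m}Q(V)$ is subharmonic in coordinates orthonormal for $Q$. Apply the mean value inequality. q.e.d.

**3.3. Ellipsoids.** Let $q\colon\mathbb R^m\to[0,\infty)$ be continuous and positively homogeneous of degree two. Put
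$$D(q)=\max\{\det Q:0\le Q\le q\}.$$

**Lemma 3.2.** *For every $\varepsilon>0$ there are a positive definite form $Q$ and finitely many vectors $V_i$ such that*
$$\det Q\le D(q)+\varepsilon,\qquad\sum_iV_i\otimes V_i=Q^{-1},\qquad\sum_iq(V_i)<m.$$

*Proof.* For $s>0$ let $q_s=q+s|\cdot|^2$. Let $\{Q_s\le1\}$ be the ellipsoid of least volume containing the symmetric convex hull of $\{q_s\le1\}$. Then $Q_s\le q_s$.

John's theorem [13] gives contact points $Y_i$ and weights $\lambda_i>0$ with $\sum\lambda_iY_i\otimes Y_i=Q_s^{-1}$ and $\sum\lambda_i=m$. Contact points are extreme points of the hull. After changing signs we may therefore assume $q_s(Y_i)\le1$, so that $q(Y_i)<1$. Put $V_i=\sqrt{\lambda_i}\,Y_i$.

As $s\to0$ the forms $Q_s$ stay bounded, and each limit point $Q_0$ satisfies $0\le Q_0\le q$. So $Q=Q_s$ works for small $s$. q.e.d.

## 4. Boundary Structure of Convex Bodies

Let $K$ be a $\rho$-convex body. We describe all $\rho$-convex sets close to $K$ simultaneously.

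**Lemma 4.1.** *For each compact $S\subseteq\operatorname{int}K$ there is $\eta>0$ such that every $\rho$-convex set $L$ with $d^H(L,K)\le\eta$ contains $S$.*

*Proof.* We may assume that $S$ lies in one chart. Fix $r$ so small that the cubes $I_x=x+[-r,r]^n$, $x\in S$, lie in $K$. If $\eta$ is small, we can assign to each vertex $y$ of $I_x$ a point $\Phi(y)\in L$ with $|\Phi(y)-y|\le r^2$.

Extend $\Phi$ to $I_x$ one coordinate direction at a time, joining the images of corresponding points of opposite faces by short geodesics. The result is a continuous map $\Phi\colon I_x\to L$. By (3.1), $|\Phi(y)-y|\le Cr^2$, and this is at most $r$ if $r$ was chosen small.

Thus $y\mapsto x+y-\Phi(y)$ maps $I_x$ into itself. By Brouwer's theorem it has a fixed point $y$, and then $x=\Phi(y)\in L$. q.e.d.

In coordinates $x=(w,z)\in\mathbb R^m\times\mathbb R$ we put, for $p,V\in\mathbb R^m$,
$$\Gamma(x,p,V)=(-p,1)\cdot F\big(x,(V,p\cdot V)\big).$$
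This function is continuous, and positively homogeneous of degree two in $V$. Let $P$ be smooth. Suppose a geodesic $(w(s),z(s))$ passes through $x=(w,z)$ with velocity $(V,p\cdot V)$, where $p=\nabla P(w)$. At that moment
$$\frac{d^2}{ds^2}\big(P(w(s))-z(s)\big)=D^2P(w)(V)-\Gamma(x,p,V).\tag{4.1}$$

**Lemma 4.2.** *Each $y\in\operatorname{bd}K$ has a coordinate neighborhood $W=B\times(-\ell,\ell)$, with $B$ an open ball, for which there are $\eta,\Lambda>0$ with the following property. If $L$ is $\rho$-convex and $d^H(L,K)\le\eta$, then*
$$L\cap W=\{(w,z)\in W:z\ge u_L(w)\}$$
*for a function $u_L\colon B\to(-\ell,\ell/2]$, and:*

*(i) $u_L$ is $\Lambda$-Lipschitz and $u_L+\frac\Lambda2|\cdot|^2$ is convex;*

*(ii) $u_L\to f:=u_K$ uniformly as $d^H(L,K)\to0$;*

*(iii) if $u_L$ is twice differentiable at $w$, then for all $V$,*
$$D^2u_L(w)(V)\ge\Gamma\big((w,u_L(w)),\nabla u_L(w),V\big).$$

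*Proof.* A short geodesic from a point $x\in K$ to a point of $\operatorname{int}K$ lies in $\operatorname{int}K$, except possibly for $x$. Indeed, the short geodesics from $x$ to a small ball in $K$ stay in $K$, and $\exp_x$ is an open map near $0$.

Take such a geodesic starting at $y$. Extend its initial velocity to a smooth vector field along a small transversal hypersurface, and follow the resulting geodesics. This gives smooth coordinates $(w,z)$ with $y=0$ in which all curves $z\mapsto(w,z)$ are geodesics.

For small $z>0$ we have $(0,z)\in\operatorname{int}K$. We also have $(0,-z)\notin K$, since otherwise the first paragraph would give $y\in\operatorname{int}K$. Choose first $\ell$ and then $B$ so small that
$$T=\overline B\times[\ell/2,\ell]\subseteq\operatorname{int}K,\qquad(\overline B\times\{-\ell\})\cap K=\emptyset .$$
For small $\eta$, the set $L$ contains $T$ by Lemma 4.1, and it misses a fixed neighborhood of $\overline B\times\{-\ell\}$. Upward vertical segments are short geodesics, so $L\cap W$ has the stated form. In the rest of the proof $B$ is shrunk finitely often, independently of $L$, while $T$ is kept fixed.

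(i) Let $x=(w,u_L(w))$ and $v_x=(0,\frac34\ell-u_L(w))$. Then $\exp_xv_x=(w,\frac34\ell)\in\operatorname{int}T$. By compactness there is $\theta>0$, independent of $x$ and $L$, such that $\exp_xv\in T$ whenever $|v-v_x|\le\theta$. For these $v$ we have $\exp_x(sv)\in L$ for $0\le s\le1$.

By (3.1), $\exp_x^{-1}x'=x'-x+O(|x'-x|^2)$. Hence $L$ contains a cone
$$x+\{(V,\sigma):\Lambda|V|\le\sigma\le\sigma_0\}$$
with uniform constants $\Lambda,\sigma_0$. This gives the Lipschitz bound.

Next let $x_\pm=(w\pm V,u_L(w\pm V))$. The point $[x_-,x_+](\frac12)$ lies in $L$, and by (3.1) it is within $C|V|^2$ of $\frac12(x_-+x_+)$. Hence
$$u_L(w)\le\tfrac12\big(u_L(w-V)+u_L(w+V)\big)+C'|V|^2 .$$
After enlarging $\Lambda$, this proves (i).

(ii) The point $(w,u_L(w))$ is within $Cd^H(L,K)$ of a point of $K$. Since $f$ is Lipschitz, $f(w)\le u_L(w)+C'd^H(L,K)$. The same argument applies with $K$ and $L$ interchanged.

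(iii) Put $x=(w,u_L(w))$, $p=\nabla u_L(w)$ and $v=(V,p\cdot V)$. Let $x_\pm=(w\pm sV,u_L(w\pm sV))$ and $\gamma=[x_-,x_+]$. As $s\to0^+$ we have $\gamma'=2sv+O(s^2)$, and so $\gamma''=4s^2F(x,v)+o(s^2)$. Therefore
$$\gamma(\tfrac12)=x+\tfrac{s^2}2\Big(\big(0,D^2u_L(w)(V)\big)-F(x,v)\Big)+o(s^2).$$
This point lies on or above the graph of $u_L$. Letting $s\to0$ gives (iii). q.e.d.

**4.1. Curvature.** Let $f=u_K$ be twice differentiable at $w$ and put $x=(w,f(w))$. This holds for $\mathcal H^{n-1}$-almost every boundary point in $W$. There is then a smooth function $b$ near $x$ such that $db_x$ is the outer unit conormal and $b(x')=o(d(x,x')^2)$ for $x'\in\operatorname{bd}K$. We define
$$\mathrm{II}_x(v)=\frac{d^2}{ds^2}\Big|_{s=0^+}b(\exp_xsv),\qquad v\in\ker db_x .$$
The difference of two such functions has a critical point at $x$, with Hessian vanishing on $\ker db_x$. So $\mathrm{II}_x$ is well defined. In the Riemannian case it is the usual second fundamental form.

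Let $P$ be the second order Taylor polynomial of $f$ at $w$, let $p=\nabla f(w)$, and let $N=|dz-p\cdot dw|_g$ at $x$. Taking $b=(P-z)/N$ in (4.1) gives $\mathrm{II}_x(V,p\cdot V)=q_w(V)/N$, where
$$q_w(V)=D^2f(w)(V)-\Gamma(x,p,V).$$
By Lemma 4.2 (iii), $q_w\geq0$.

Write $d\mathcal H^{n-1}=J\,dw$ on the graph of $f$, and $d\mu=\bar\varphi\,dw\,dz$. At $x$ we have $\bar\varphi=\varphi J/N$ and $H(K,x)=D(q_w)N^{-m}J^{-2}$. Consequently
$$d\Omega(K,\cdot)=D(q_w)^{\frac1{n+1}}\,\bar\varphi(w,f(w))^{\frac{n-1}{n+1}}\,dw.\tag{4.2}$$
Thus the floating measure depends only on $K$, the spray and $\mu$. It is finite, because $D(q_w)^{1/m}\le C(1+|D^2f(w)|)$ and the right side is locally integrable.

## 5. The Convex Floating Body

For a $\rho$-convex body $K$ let $\mathcal L(K,\delta)$ be the family of all $\rho$-convex sets $L\subseteq K$ with $\mu(K\setminus L)\le\delta$. Put
$$K^\rho_{[\delta]}=\bigcap\mathcal L(K,\delta).$$
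A set that is convex in $K$ is $\rho$-convex, so $K^\rho_{[\delta]}\subseteq K_{[\delta]}$.

We will prove the upper bounds of Theorem 2.1 for $K^\rho_{[\delta]}$ and the lower bound for $K_{[\delta]}$. Hence *the theorem holds for every measurable set between the two*. It is therefore insensitive to the precise notion of convex subset used in the definition.

**Lemma 5.1.** *Let $K\neq M$ be a convex body in the usual sense in $M=\mathbb R^n$, $\mathbb H^n$ or $\mathbb S^n$. Let $K'$ be the intersection of all closed halfspaces $G$ with $\mu(K\setminus G)\le\delta$. Then $K^\rho_{[\delta]}\subseteq K'\subseteq K_{[\delta]}$. Unless $K\subseteq\mathbb S^n$ contains antipodal points, $K'=K_{[\delta]}$.*

*Proof.* A set $L$ that is convex in $K$ is convex in the usual sense. It is therefore an intersection of halfspaces $G$, each satisfying $\mu(K\setminus G)\le\mu(K\setminus L)$. This gives $K'\subseteq K_{[\delta]}$.

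Conversely, $K\cap G$ is always $\rho$-convex. It is convex in $K$ when all geodesic segments in $K$ are unique minimizers, which holds outside the excluded case. q.e.d.

**Lemma 5.2.** *Let $K_j$ and $\delta_j$ be as in Theorem 2.1 (ii). Then*
$$\sup\{d^H(L,K):L\in\mathcal L(K_j,\delta_j)\}\to0 .$$

*Proof.* Fix $\eta>0$. For large $j$, each such $L\subseteq K_j$ lies in the $\eta$-neighborhood of $K$.

Choose finitely many closed balls in $\operatorname{int}K$, of radius less than $\eta$, whose centers are $\eta$-dense in $K$. By Lemma 4.1 they lie in $K_j$ for large $j$. Once $\delta_j$ is smaller than the measure of each ball, $L$ meets all of them. Then $d^H(L,K)\le2\eta$. q.e.d.

By Lemmas 4.1 and 5.2, the sets $K_j\setminus(K_j)^\rho_{[\delta_j]}$ eventually lie in any given neighborhood of $\operatorname{bd}K$.

## 6. Proof of the Main Result

By the last remark and a partition of unity, we may assume that $\psi$ has compact support in a neighborhood $W$ from Lemma 4.2. We write
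$$\theta_K(w)=c_nD(q_w)^{\frac1{n+1}}\,\bar\varphi(w,f(w))^{-\frac2{n+1}} .$$
By (4.2),
$$c_n\int\psi\,d\Omega(K,\cdot)=\int_B(\psi\bar\varphi)(w,f(w))\,\theta_K(w)\,dw.\tag{6.1}$$

We begin with the upper bound.

**Proposition 6.1.** *The inequality of Theorem 2.1 (ii) holds with $(K_j)^\rho_{[\delta_j]}$ in place of $(K_j)_{[\delta_j]}$.*

*Proof.* Put $\mathcal L_j=\mathcal L(K_j,\delta_j)$ and $\varepsilon_j=\delta_j^{2/(n+1)}$. For large $j$, Lemma 4.2 applies to all $L\in\mathcal L_j$. Let
$$f_j=u_{K_j},\qquad\tau_j=\sup_{L\in\mathcal L_j}u_L-f_j,\qquad\nu_j=\varepsilon_j^{-1}\tau_j\,dw .$$
In $W$ the removed set is $\{f_j\le z<f_j+\tau_j\}$. By Lemmas 4.2 and 5.2, $f_j\to f$ and $\tau_j\to0$ uniformly.

In view of (6.1), it suffices to show that the measures $\nu_j$ are locally bounded on $B$, and that every vague limit $\nu$ of a subsequence satisfies $\nu\le\theta_K\,dw$.

***Claim 1:*** *Let $U\subseteq B$ be open, $Q$ positive definite, $a\in\mathbb R$ and $\varphi_*>0$. Suppose that for all large $j$ and all $L\in\mathcal L_j$:*

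- *$\Delta_Qu_L\ge a$ almost everywhere on $U$;*
- *$\bar\varphi\ge\varphi_*$ between the graphs of $f_j$ and $u_L$ over $U$.*

*Then for all $s>0$ and $0\le\zeta\in C_c^\infty(U)$,*
$$\limsup_{j\to\infty}\int\zeta\,d\nu_j\le\frac{\sqrt{\det Q}}{\varphi_*\kappa_m(2s)^{m/2}}\int\zeta\,dw+\frac s{n+1}\int(f\Delta_Q\zeta-a\zeta)\,dw.\tag{6.2}$$

Let $t=s\varepsilon_j$, and let $j$ be so large that $\operatorname{supp}\zeta+E_t\subseteq U$. For $L\in\mathcal L_j$ we have $u_L\geq f_j$ and $\int_U(u_L-f_j)\le\delta_j/\varphi_*$. By Lemma 3.1, on $\operatorname{supp}\zeta$,
$$u_L\le A_tu_L-\frac{at}{n+1}\le A_tf_j+\frac{\delta_j}{\varphi_*|E_t|}-\frac{at}{n+1}.$$
The right side does not depend on $L$. Take the supremum over $L$, subtract $f_j$ and integrate against $\zeta/\varepsilon_j$. Since $E_t$ is symmetric and $\delta_j=\varepsilon_j^{1+m/2}$, we obtain
$$\int\zeta\,d\nu_j\le\frac{\sqrt{\det Q}}{\varphi_*\kappa_m(2s)^{m/2}}\int\zeta\,dw+s\int f_j\,\frac{A_t\zeta-\zeta}t\,dw-\frac{as}{n+1}\int\zeta\,dw .$$
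Now (3.2) and the uniform convergence $f_j\to f$ give (6.2).

***Claim 2:*** *The $\nu_j$ are locally bounded, and every vague limit $\nu$ is absolutely continuous.*

Apply Claim 1 with $U=B$, $Q=\mathrm{Id}$, $a=-m\Lambda$ and $\varphi_*=\inf_W\bar\varphi$. This gives local boundedness. It also gives, for every $s>0$,
$$\nu\le C_s\,dw+s\lambda,$$
where $\lambda=(\Delta f+m\Lambda)/(n+1)$ is taken in the sense of distributions and is a non-negative Radon measure. Letting $s\to0$, we see that $\nu$ vanishes on compact Lebesgue null sets. So $\nu=\theta\,dw$ for some density $\theta$.

***Claim 3:*** *$\theta\le\theta_K$ almost everywhere.*

Let $w_0$ be a point of twice differentiability of $f$ that is a Lebesgue point of both $\theta$ and $D^2f$. Put $x_0=(w_0,f(w_0))$ and $p_0=\nabla f(w_0)$. Fix $\varepsilon>0$ and $0<\varphi_*<\bar\varphi(x_0)$.

Take $Q$ and $V_i$ from Lemma 3.2 for $q=q_{w_0}$. Then $\Delta_Qu=\sum_iD^2u(V_i)$ wherever $u$ is twice differentiable. Set $a=\Delta_Qf(w_0)-m$. We have
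$$\sum_i\Gamma(x_0,p_0,V_i)=\Delta_Qf(w_0)-\sum_iq_{w_0}(V_i)>a.\tag{6.3}$$

Let $U$ be the ball of small radius $r$ about $w_0$. Let $j$ be so large that $|u_L-f|\le r^2$ for all $L\in\mathcal L_j$. If $u_L$ is differentiable at $w\in U$ and $|V|=r$, semiconvexity gives
$$\nabla u_L(w)\cdot V\le u_L(w+V)-u_L(w)+\tfrac\Lambda2r^2\le p_0\cdot V+Cr^2 ,$$
with $C$ independent of $r$, $j$ and $L$. Hence $|\nabla u_L(w)-p_0|\le Cr$.

If $r$ is small, Lemma 4.2 (iii), (6.3) and the continuity of $\Gamma$ now show that $\Delta_Qu_L\ge a$ almost everywhere on $U$. The condition on $\varphi_*$ also holds for small $r$. So Claim 1 applies.

Inequality (6.2) compares two measures on $U$. We pass to the densities of their absolutely continuous parts and evaluate at the Lebesgue point $w_0$. Since $\Delta_Qf(w_0)-a=m$, this yields
$$\theta(w_0)\le\frac{\sqrt{\det Q}}{\varphi_*\kappa_m(2s)^{m/2}}+\frac{ms}{n+1}\qquad\text{for all }s>0 .$$
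For $s=c_n(\det Q)^{1/(n+1)}\varphi_*^{-2/(n+1)}$ the first term equals $2s/(n+1)$, so the right side equals $s$. Letting $\varepsilon\to0$ and $\varphi_*\to\bar\varphi(x_0)$ proves the claim, and with it the proposition. q.e.d.

For the lower bound we cut off caps with a slightly curved lid.

**Proposition 6.2.** *Let $f$ be twice differentiable at $w_0$ and let $0<\sigma<\theta_K(w_0)$. For all small $\delta$, the segment*
$$\{w_0\}\times\big[f(w_0),\,f(w_0)+\sigma\delta^{2/(n+1)}\big)$$
*is contained in $K\setminus K_{[\delta]}$.*

*Proof.* Put $x_0=(w_0,f(w_0))$ and $p_0=\nabla f(w_0)$. Scaling down a maximizer for $D(q_{w_0})$, we find a positive definite $Q$ with $Q(V)<q_{w_0}(V)$ for $V\ne0$ and
$$\sigma<c_n(\det Q)^{\frac1{n+1}}\bar\varphi(x_0)^{-\frac2{n+1}}.\tag{6.4}$$
Let $P$ be the second order Taylor polynomial of $f$ at $w_0$. Choose a ball $U\subseteq B$ about $w_0$ on which $|f(w)-P(w)|\le\frac14Q(w-w_0)$. Define
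$$G_t(w,z)=P(w)-\tfrac12Q(w-w_0)+t-z,$$
$$S_t=\{x=(w,z)\in K\cap W: w\in U,\ G_t(x)>0\}.$$
Points of $S_t$ satisfy $Q(w-w_0)<4t$, so they are within $O(\sqrt t)$ of $x_0$. For small $t$ the closure of $S_t$ therefore lies in $U\times(-\ell,\ell)$. The set $L_t=K\setminus S_t$ is closed. The function equal to $G_t$ on $S_t$ and to $0$ on $L_t$ is continuous on $K$.

***Claim:*** *For small $t$, the set $L_t$ is convex in $K$.*

Otherwise some geodesic $\gamma$ in $K$, with endpoints in $L_t$, meets $S_t$. Then $G_t\circ\gamma$ has a local maximum at a point $x\in S_t$. There the velocity is non-zero and tangent to a level set of $G_t$. So it equals $(V,p\cdot V)$ with $V\neq0$ and $p=p_0+O(\sqrt t)$. By (4.1),
$$(G_t\circ\gamma)''=D^2f(w_0)(V)-Q(V)-\Gamma(x,p,V)=q_{w_0}(V)-Q(V)+o(1)|V|^2,$$
where $o(1)\to0$ as $t\to0$, uniformly in $\gamma$. For small $t$ this is positive, which is impossible at a maximum. The claim follows.

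Since $f-P=o(t)$ on $\{Q(w-w_0)<4t\}$, we have
$$\mu(S_t)=(1+o(1))\,\bar\varphi(x_0)\int_{E_t}\big(t-\tfrac12Q(V)\big)\,dV=(1+o(1))\frac{\bar\varphi(x_0)}{\sqrt{\det Q}}\Big(\frac t{c_n}\Big)^{\frac{n+1}2}.$$
For $t=\sigma\delta^{2/(n+1)}$ and small $\delta$, (6.4) gives $\mu(S_t)\le\delta$. Hence $K_{[\delta]}\subseteq L_t$. The segment in the statement lies in $S_t$. q.e.d.

Proposition 6.2, Fubini's theorem and Fatou's lemma give
$$\liminf_{\delta\to0^+}\delta^{-\frac2{n+1}}\int_{K\setminus K_{[\delta]}}\psi\,d\mu\ge\int_B(\psi\bar\varphi)(w,f(w))\,\theta_K(w)\,dw .$$
Together with (6.1) and Proposition 6.1 for $K_j=K$, this proves part (i) of Theorem 2.1. Part (ii) follows from Proposition 6.1.

## 7. The Floating Area on the Sphere

**7.1. Isoperimetric Inequality.** We use the chart of F. Gao, D. Hug and R. Schneider [11], which was first applied to this problem in [9]. Combining Hölder's inequality with the Blaschke-Santaló inequality is a classical route to the affine isoperimetric inequality, see [12] and [15, Section 10.5]. The point here is a splitting of the integrand that leaves a function which is concave on the whole range of radii.

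*Proof of Theorem 2.2.* If $K$ contains antipodal points, then $\Omega(K)=0$ by [7, Theorem 7.1]. Since $\Delta(K)\le2v$, the assertion then holds for small $c$. So let $K$ be proper.

By [11] (see also [9, Theorem 2.1]) there is $e\in\operatorname{int}K$ with the following property: $K$ lies in the open hemisphere about $e$, and its gnomonic image $L=\{x/(x\cdot e)-e:x\in K\}\subseteq e^\perp\cong\mathbb R^n$ has centroid $0$. By [7, proof of Theorem 7.7],
$$\Omega(K)=\int_{\operatorname{bd}L}H^{\frac1{n+1}}\,(1+|x|^2)^{-\frac{n-1}2}\,d\mathcal H^{n-1}(x),$$
where $H$ is the Euclidean Gauss-Kronecker curvature of $L$.

Let $h(x)$ be the scalar product of $x$ with the outer unit normal at $x$. The integrand equals
$$\big(Hh^{-n}\big)^{\frac1{n+1}}\cdot h^{\frac1{n+1}}\cdot\Big(h\,(1+|x|^2)^{-\frac{n+1}2}\Big)^{\frac{n-1}{n+1}} .$$
Hölder's inequality gives
$$\Omega(K)^{n+1}\le\int_{\operatorname{bd}L}Hh^{-n}\cdot\int_{\operatorname{bd}L}h\cdot\Big(\int_{\operatorname{bd}L}h\,(1+|x|^2)^{-\frac{n+1}2}\Big)^{n-1}.\tag{7.1}$$

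The Gauss map carries $H\,d\mathcal H^{n-1}$ to a measure bounded by Lebesgue measure on $\mathbb S^{n-1}$, see [12]. So the first integral is at most $n|L^\circ|$, where $L^\circ$ is the Euclidean polar body. The second integral equals $n|L|$. Since $L$ has centroid $0$, the Blaschke-Santaló inequality $|L||L^\circ|\le\kappa_n^2$ bounds their product by $\omega_{n-1}^2$.

Let $\vartheta(\xi)$, $\xi\in\mathbb S^{n-1}$, be the spherical radial function of $K$ about $e$. The radial function of $L$ is then $\tan\vartheta$. Radial projection turns $h\,d\mathcal H^{n-1}$ into $\tan^n\vartheta\,d\xi$. Hence the third integral in (7.1) equals $\int_{\mathbb S^{n-1}}\sin^n\vartheta\cos\vartheta\,d\xi$.

Put $Y(\vartheta)=\int_0^\vartheta\sin^{n-1}t\,dt$, and define $Z$ on $[0,Y(\pi/2)]$ by $Z(Y(\vartheta))=\sin^n\vartheta\cos\vartheta$. Then
$$Z'(Y(\vartheta))=n-(n+1)\sin^2\vartheta .$$
This is strictly decreasing, so $Z$ is strictly concave, with $Z''<0$ in the open interval.

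Let $\alpha$ be the radius of $C$ and let $y_0=Y(\alpha)$. By compactness there is $c_1=c_1(n,v)>0$ such that, on the whole interval,
$$Z(y)\le Z(y_0)+Z'(y_0)(y-y_0)-c_1(y-y_0)^2 .$$
Polar coordinates about $e$ give
$$\int_{\mathbb S^{n-1}}(Y(\vartheta)-y_0)\,d\xi=0,\qquad\int_{\mathbb S^{n-1}}|Y(\vartheta)-y_0|\,d\xi\ge\Delta(K).$$
By the Cauchy-Schwarz inequality,
$$\int_{\mathbb S^{n-1}}Z(Y(\vartheta))\,d\xi\le\omega_{n-1}\big(Z(y_0)-c_1\omega_{n-1}^{-2}\Delta(K)^2\big).$$
Inserting these bounds into (7.1), we obtain
$$\Omega(K)\le\omega_{n-1}\big(Z(y_0)-c_1\omega_{n-1}^{-2}\Delta(K)^2\big)^{\frac{n-1}{n+1}} .$$
On the other hand,
$$\Omega(C)=\omega_{n-1}\sin^{n-1}\alpha\,(\cot\alpha)^{\frac{n-1}{n+1}}=\omega_{n-1}Z(y_0)^{\frac{n-1}{n+1}} .$$
The theorem follows from $(1-x)^b\le1-bx$ for $0\le x,b\le1$. q.e.d.

**7.2. Uniform Bounds.**

*Proof of Corollary 2.3.* Theorem 2.1 (i) for $C$ shows that the lower limit is at least $c_n\Omega(C)$.

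Let $K_j$ be spherical convex bodies of volume $v$ and let $\delta_j\to0$. By Blaschke's selection theorem, each subsequence has a further subsequence converging to a spherical convex body $K$ of volume $v$. All these bodies are $\rho$-convex for a common $\rho$. Along that subsequence, Proposition 6.1, Lemma 5.1 and Theorem 2.2 give
$$\limsup_j\delta_j^{-\frac2{n+1}}\operatorname{vol}\big(K_j\setminus(K_j)_{[\delta_j]}\big)\le c_n\Omega(K)\le c_n\Omega(C).$$
Equality forces $K$ to be a cap. This proves both spherical assertions.

In $\mathbb R^n$, John's theorem allows us to move all $K_j$ into one fixed ball by volume preserving affine maps. We then argue in the same way. Theorem 2.2 is replaced by the affine isoperimetric inequality, in which equality holds only for ellipsoids [15, Section 10.5]. q.e.d.

The final proof perturbs a disc by a single Fourier mode. F. Wegner [18] used such perturbations for Ulam's floating body problem.

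*Proof of Proposition 2.4.* Use polar coordinates $(\vartheta,\phi)$ about the center of $C$ and put $z=\cos\vartheta$, so that the area element is $dz\,d\phi$. Let $\alpha$ be the radius of $C$ and $a_0\in(0,\alpha)$ the radius of $C_{[\delta]}$.

Define $\beta\in(0,\pi/2)$ by $\tan a_0=\tan\alpha\cos\beta$. Since $\beta$ is strictly monotone in $\delta$, the number $\beta/\pi$ is irrational for all but countably many $\delta$. We assume that it is.

For an integer $k\geq2$ and small $\varepsilon$, the set
$$K_\varepsilon=\{z\ge\cos\alpha-\varepsilon\cos k\phi\}$$
is a smooth convex body with the same area as $C$.

The great circle whose point nearest to the center has polar coordinates $(a,\xi)$ is given by $z=G(a,\phi-\xi)$, where $G(a,\phi)=\cos\phi\,(\cos^2\phi+\tan^2a)^{-1/2}$. It cuts off from $K_\varepsilon$ the area
$$S(a,\xi,\varepsilon)=\int_{-\pi/2}^{\pi/2}\big(G(a,\phi)-\cos\alpha+\varepsilon\cos k(\xi+\phi)\big)_+\,d\phi .$$
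At $(a,\varepsilon)=(a_0,0)$ the expression in brackets has simple zeros at $\pm\beta$, with slope of absolute value $\lambda=\sin^2\alpha\cos\alpha\tan\beta$. So $S$ is smooth near $(a_0,\xi,0)$. Put $N=2\sin\alpha\sin\beta$. Direct calculation at this point gives
$$S_a=-N,\qquad S_\varepsilon=\frac{2\sin k\beta\cos k\xi}k,\qquad S_{\varepsilon\varepsilon}=\frac{\cos^2k(\xi+\beta)+\cos^2k(\xi-\beta)}\lambda .$$
The derivatives $S_{aa}$ and $S_{a\varepsilon}$ at this point are bounded independently of $k$.

By the implicit function theorem, $S=\delta$ has a smooth solution $a=a_0+\varepsilon a_1(\xi)+\varepsilon^2a_2(\xi)+O(\varepsilon^3)$, where
$$a_1=\frac{2\sin k\beta\cos k\xi}{kN},\qquad Na_2=\tfrac12S_{\varepsilon\varepsilon}+a_1S_{a\varepsilon}+\tfrac12a_1^2S_{aa}.$$
Thus $a_1$ has mean zero and is $O(1/k)$. The mean of $(a_1')^2$ is $2N^{-2}\sin^2k\beta$, and the mean of $a_2$ is $(2N\lambda)^{-1}+O(1/k)$.

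For fixed $k$ and small $\varepsilon$, the function $a$ is $C^2$-close to the constant $a_0$. It is therefore the spherical support function of a convex body $R_\varepsilon$, and $(K_\varepsilon)_{[\delta]}\subseteq R_\varepsilon$. The area of $R_\varepsilon$ is $2\pi$ minus the perimeter of its polar body, that is,
$$\operatorname{vol}(R_\varepsilon)=2\pi-\int_0^{2\pi}\sqrt{\cos^2a+(a')^2}\,d\xi .$$
We expand in $\varepsilon$ and use $N/(2\lambda)=\tan a_0/\sin^2\alpha$. This gives
$$\operatorname{vol}(R_\varepsilon)-\operatorname{vol}(C_{[\delta]})=\frac{2\pi\varepsilon^2}{N^2\cos a_0}\Big(\frac{\sin^2a_0}{\sin^2\alpha}-\sin^2k\beta+O(1/k)\Big)+O_k(\varepsilon^3).$$
Since $a_0<\alpha$ and $\beta/\pi$ is irrational, the bracket is negative for some large $k$. For this $k$ and small $\varepsilon\neq0$, the body $K=K_\varepsilon$ has the required properties. q.e.d.
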